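\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\title[Sharp functional spectral CLT]{A sharp functional spectral central limit theorem for isotropic Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a stationary isotropic Gaussian field on $\R^d$, $d\ge2$, and let $Y_t=\int_{tD}\varphi(B_x)dx$, where $\varphi$ is square integrable with Hermite rank $R$. The spectral central limit theorem of Maini and Nourdin gives a sufficient condition for $Y_t$ to have Gaussian fluctuations. It restricts the rank, the parity of $\varphi$ and the shape of $D$, and its multivariate and functional versions were left open.

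We give a necessary and sufficient condition, valid for every $\varphi$ and every bounded $D$. When $R\ge2$ and $(d,R)\ne(2,3)$, it involves only $R$ and the spectral measure, and it is equivalent to a multiparameter functional limit theorem that needs no moment beyond the second. The exception is real: in the plane, at rank three, the condition of Maini and Nourdin does not imply the central limit theorem. At rank one, the theorem holds for all ergodic isotropic fields exactly when the Fourier transform of $\one_D$ vanishes on no sphere centered at the origin.

\smallskip\noindent
{\it Keywords:} spectral central limit theorem, isotropic Gaussian fields, long memory, Hermite rank, invariance principle, Pompeiu property.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $B=(B_x)_{x\in\R^d}$ be a continuous centered Gaussian field with unit variance, which is {\bf stationary} and {\bf isotropic}. Its covariance is
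\[
C(x)=\E[B_0B_x]=\int_{\R^d}e^{i\langle x,\xi\rangle}G(d\xi),
\]
where the {\bf spectral measure} $G$ is a rotation invariant probability measure. Let $\mu$ be the image of $G$ under $\xi\mapsto|\xi|$. We write $\BB(\xi,s)$ for closed balls, $\BB_s=\BB(0,s)$ and $\BB=\BB_1$, and we set
\[
m(s)=\mu([0,s])=G(\BB_s),\qquad w_{q,t}=\int_{\BB_t}C(z)^qdz.
\]
We assume throughout that $m(0)=0$, that is, that $C$ vanishes at infinity.

Let $N\sim N(0,1)$, and let $\varphi=\sum_{q\ge0}a_qH_q$ be the Hermite expansion of a Borel function with $\|\varphi\|_2^2=\E[\varphi(N)^2]<\infty$. We exclude affine functions, for which there is nothing to prove. The {\bf Hermite rank} and the {\bf nonlinear rank} of $\varphi$ are
\[
R=\min\{q\ge1:a_q\ne0\},\qquad Q=\min\{q\ge2:a_q\neq0\}.
\]
Thus $Q=R$ unless $R=1$. A {\bf window} is a bounded Borel set $D\subset\R^d$ of positive volume. We study
\[
Y_t=\int_{tD}\varphi(B_x)dx,\qquad \sigma_t^2=\Var(Y_t),\qquad \widetilde Y_t=\frac{Y_t-\E[Y_t]}{\sigma_t},
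\]
and we say that {\bf the CLT holds} if $\widetilde Y_t\to N(0,1)$ in law as $t\to\infty$. We will see that $\sigma_t>0$ for all $t$.

\subsection{Previous results}
Breuer and Major \cite{BM} obtained Gaussian fluctuations when $C\in L^R(\R^d)$. Dobrushin and Major \cite{DM} and Taqqu \cite{Taqqu} obtained non-Gaussian ones when $R\ge2$ and $C$ is regularly varying with index in $(-d/R,0)$. Maini and Nourdin showed that long memory does not by itself prevent the CLT.

\begin{theorem}[Maini, Nourdin \cite{MN}]\label{thm:MN}
Suppose that $a_{2k}\ne0$ for some $k\ge1$, and that either $R$ is even, or $R=1$ and $Q\ne3$. Let $D$ be compact. If $R=2$, suppose that $\widehat{\one_D}(\xi)=O(|\xi|^{-d/2})$, and if $R=1$, that $\widehat{\one_D}(\xi)=o(|\xi|^{-d/2})$. Then the CLT holds provided that
\begin{equation}\label{MNcond}
\int_0^\infty s^{-d/R}\mu(ds)<\infty.
\end{equation}
\end{theorem}

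They asked for multivariate and functional versions \cite[Section 1.4]{MN}. Maini \cite{Maini} gave a partial answer to the first question, by computing limiting covariances under a regular variation assumption. Gass \cite{Gass} studied the variance through the convolution powers of $G$, and pointed out that a spectral condition separating Theorem \ref{thm:MN} from the noncentral theorems was missing. For Berry's random waves, which correspond to $\mu=\delta_1$, the variances were found in \cite{GMT}, and quantitative results are in \cite{MRZ}. Grotto \cite{Grotto} recently proved the CLT for $H_3$ of these waves on balls in dimensions $2$ and $3$.

In the Breuer--Major setting, functional convergence was proved in \cite{NN,CNN} when $\E|\varphi(N)|^p<\infty$ for some $p>2$. For Gaussian sequences, this extra moment was removed in \cite{MPZ,MZ,BH}. The corresponding question for integrals of fields is raised in \cite{MPZ}.

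\subsection{Motivating examples}
One might expect all the restrictions in Theorem \ref{thm:MN} to be technical. Two examples, described informally here, show that more is going on.

Let $d=2$ and $\frac23<\beta<1$, and take
\begin{equation}\label{ex}
\mu(ds)=\tfrac12\delta_1(ds)+\tfrac\beta2s^{\beta-1}\one_{(0,1)}(s)ds.
\end{equation}
Then (\ref{MNcond}) holds with $R=3$. The field is the sum of a random wave $B'$ and an independent long memory field $B''$. The expansion of $H_3(B'+B'')$ contains the term $3B''(B'^2-\frac12)$. This term dominates at large scales, where it behaves like a product of two independent Gaussian fields. So the CLT fails.

Now let $R=1$ and let $D$ be a ball. The linear part of $Y_t$ does not see the frequencies $\xi$ for which $\widehat{\one_D}(t\xi)=0$, and these fill whole spheres. If the relevant part of $G$ sits on such a sphere, a non-Gaussian higher chaos can take over.

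\subsection{Main results}
An {\bf exhaustion} of a window $D$ is a family
\[
D_u=\{x\in D:\Phi(x)\le u\},\qquad u\in[0,1]^k,
\]
where the order is coordinatewise and $\Phi:D\to[0,1]^k$ is a Borel map sending Lebesgue measure to a measure with bounded density. Examples are the rectangles $\prod_i[0,u_i]$ in $D=[0,1]^d$, and the dilates $uD$, $0\le u\le1$, of a compact set that is star-shaped about $0$. We consider the continuous process
\[
Z_t(u)=\frac1{\sigma_t}\int_{tD_u}\big(\varphi(B_x)-a_0\big)dx,\qquad u\in[0,1]^k.
\]
Centered random vectors with bounded covariances are called {\bf asymptotically Gaussian} if, along any sequence $t_n\to\infty$ on which the covariances converge, they converge in law to the Gaussian vector with the limiting covariance.

\begin{theorem}[Sharp functional spectral CLT]\label{thm:main}
Let $R\ge2$ and $(d,R)\ne(2,3)$. Then $\sigma_t^2\asymp t^{2d}G^{*R}(\BB_{1/t})$ for every window, and the following are equivalent.
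\begin{enumerate}
\item[(a)] $G(\BB_s)^R=o\big(G^{*R}(\BB_s)\big)$ as $s\to0$.
\item[(b)] The CLT holds for some window.
\item[(c)] For every window and every exhaustion, $(Z_t)_{t\ge1}$ is tight in $C([0,1]^k)$ and its finite-dimensional marginals are asymptotically Gaussian.
\end{enumerate}
Suppose that they hold. If $R\ge3$, then $Z_t$ converges in law in $C([0,1]^k)$ to the centered Gaussian process with covariance
\begin{equation}\label{white}
\Vol(D_u\cap D_v)/\Vol(D).
\end{equation}
If $R=2$ and $w_{2,t}$ is regularly varying with index $\alpha$, then $Z_t$ also converges. The limiting covariance is (\ref{white}) if $\alpha=0$, and is proportional to $\int_{D_u}\int_{D_v}|x-y|^{\alpha-d}dxdy$ if $\alpha>0$.
\end{theorem}

Condition (a) can be made explicit. By Lemmas \ref{lem:fourier} and \ref{lem:W} below,
\[
t^dG^{*R}(\BB_{1/t})\asymp
\begin{cases}
w_{R,t}&\text{if $R$ is even},\\
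\int_{\BB_t}m(1/|x|)^Rdx&\text{if $R>2d/(d-1)$}.
\end{cases}
\]
In the second case, (a) says exactly that the integral is slowly varying in $t$.

The next theorem has no restriction on the rank. For $K\ge1$, set
\[
\Lambda_t(K)=
\begin{cases}
t^{2d}\,m(K/t)^Q&\text{if }(d,Q)\ne(2,3),\\
t^2\,m(K/t)\,w_{2,t}&\text{if }(d,Q)=(2,3).
\end{cases}
\]

\begin{theorem}[Spectral criterion for all ranks]\label{thm:all}
Let $D$ be any window and let $t_n\to\infty$. Then $\widetilde Y_{t_n}\to N(0,1)$ in law if and only if
\begin{equation}\label{crit}
\Lambda_{t_n}(K)=o(\sigma_{t_n}^2)\quad\text{for every }K\ge1.
\end{equation}
If this holds for several windows, the corresponding variables $\widetilde Y_{t_n}$ are jointly asymptotically Gaussian.
\end{theorem}

This settles how far Theorem \ref{thm:MN} extends.

\begin{corollary}\label{cor:MN}
{\rm(i)} Suppose that, as $s\to0$, we have $m(s)=O(s^{d/Q})$ if $(d,Q)\ne(2,3)$, and $m(s)=O(s)$ if $(d,Q)=(2,3)$. Then the CLT holds for every window. In particular, (\ref{MNcond}) alone implies the CLT whenever $(d,R)\ne(2,3)$.

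{\rm(ii)} Let $(d,R)=(2,3)$ and let $\mu$ be given by (\ref{ex}). Then (\ref{MNcond}) holds, but for every window and every $t_n\to\infty$, $\widetilde Y_{t_n}$ does not converge to $N(0,1)$.
\end{corollary}

Say that $D$ has a {\bf null sphere} if $\widehat{\one_D}$ vanishes on some sphere centered at $0$. Balls have null spheres, while cubes and non-spherical ellipsoids do not. More generally, sets with the Pompeiu property have none \cite{BST}.

\begin{corollary}\label{cor:pomp}
If $D$ has no null sphere, the CLT holds for every field $B$ as above and every $\varphi$ with $R=1$. If $D$ has a null sphere, there is a smooth field $B$ as above for which the CLT fails for every non-affine $\varphi$.
\end{corollary}

\subsection{Possible extensions}
When $R=1$ or $(d,R)=(2,3)$, Theorem \ref{thm:all} is a complete answer for the CLT. In these two cases we prove functional convergence only under sufficient conditions (Corollary \ref{cor:rest}), which cover Berry's waves. We do not address rates of convergence.

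\subsection{Plan of the paper}
Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:conv} we estimate the convolution powers of $G$. As in \cite{MN}, the CLT then rests on bounds for contractions. We obtain them in Section \ref{sec:contr} through operator norms, which need no regularity of the window. Theorem \ref{thm:all} and its corollaries are proved in Section \ref{sec:all}. Section \ref{sec:max} gives a maximal inequality, Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:ex} treats random waves.

\section{A few preliminaries for the proofs}\label{sec:prelim}

\subsection{Scaling and Fourier estimates}
Translating $D$ does not change the law of $Y_t$, and dilating $D$ multiplies $t$ by a constant. Neither affects our statements, by the doubling properties in Lemma \ref{lem:h} and Proposition \ref{prop:MV}. So we assume that all windows lie in $\BB_{1/4}$.

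The field $(B_{tx})_x$ has spectral measure $G_t$, the image of $G$ under $\xi\mapsto t\xi$. In Sections \ref{sec:prelim}--\ref{sec:contr} we therefore take $t=1$, and the constants implied by $\lesssim$ and $\asymp$ {\it never depend on $G$}. Later, a superscript $t$ marks a quantity computed for $G_t$.

For a finite measure $\nu$, write $\widehat\nu(x)=\int e^{i\langle x,\xi\rangle}\nu(d\xi)$, and set
\[
M(\nu)=\sup_\xi\nu(\BB(\xi,1)),\qquad M_q=M(G^{*q}),\qquad V_q=G^{*q}(\BB).
\]
The sequence $M_q$ is nonincreasing, and $\nu(\BB_r)\lesssim r^dM(\nu)$ for $r\ge1$. The next lemma is standard and holds in every dimension.

\begin{lemma}\label{lem:fourier}
{\rm(i)} We have $M(\nu)\lesssim\int_\BB|\widehat\nu|$. If $\widehat\nu\ge0$, then $M(\nu)\asymp\nu(\BB)\asymp\int_\BB\widehat\nu$.

{\rm(ii)} Let $\BB'$ be a unit ball. Then $\int|\widehat f|^2d\nu\lesssim M(\nu)\int|f|^2$ if $f$ vanishes outside $\BB'$. Dually, $\int_{\BB'}|\widehat{u\nu}|^2\lesssim M(\nu)\int|u|^2d\nu$ for $u\in L^2(\nu)$.
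\end{lemma}
\begin{proof}
Fix a smooth radial $\chi\ge0$, supported in $\BB$, with $\widehat\chi\ge\one_\BB$. Then
\begin{equation}\label{chi}
\nu(\BB(\xi,1))\le\int\widehat\chi(\eta-\xi)\nu(d\eta)=\int\chi(x)\widehat\nu(x)e^{-i\langle x,\xi\rangle}dx.
\end{equation}
If $\widehat\nu\ge0$, we also have $\int_\BB\widehat\nu\le\int\widehat\chi\,\widehat\nu=(2\pi)^d\int\chi\,d\nu\lesssim\nu(\BB)$. This proves (i). For (ii), we may take $\BB'=\BB$. Then $\widehat f=\widehat f*\psi$ for a fixed Schwartz function $\psi$, so $|\widehat f|^2\lesssim|\widehat f|^2*|\psi|$. It remains to note that $\int|\psi(\eta-\xi)|\nu(d\eta)\lesssim M(\nu)$ for all $\xi$.
\end{proof}

For Borel $A\subset\BB_{1/4}$, the variance of $\int_AH_q(B_x)dx$ is $q!\int|\widehat{\one_A}|^2dG^{*q}$. Since $\mathrm{Re}\,\widehat{\one_A}\ge\frac12\Vol(A)$ on $\BB_4$, we have, uniformly in $q$,
\begin{equation}\label{var}
\Vol(A)^2V_q\lesssim\int|\widehat{\one_A}|^2dG^{*q}\lesssim\Vol(A)M_q.
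\end{equation}

\subsection{Uniform measures on spheres}
Let $\omega_a$ be the uniform probability on $\{|\xi|=a\}$, so that $G=\int\omega_a\,\mu(da)$. We use the classical bound
\begin{equation}\label{bessel}
|\widehat{\omega_a}(x)|\lesssim(1+a|x|)^{-(d-1)/2}.
\end{equation}
For $d=2$, $\widehat{\omega_a}(x)=J_0(a|x|)$, and $J_0(r)=\sqrt{2/(\pi r)}\cos(r-\frac\pi4)+O(r^{-3/2})$. The measure of a cap satisfies
\begin{equation}\label{cap}
\omega_a(\BB(\xi,r))\lesssim\Big(\frac r{r+a}\Big)^{d-1}\one_{\{||\xi|-a|\le r\}},
\end{equation}
and the reverse inequality holds when $||\xi|-a|\le r/2$.

The cosine of the angle between two independent uniform directions has density proportional to $(1-y^2)^{(d-3)/2}$. By a change of variable, the density of $\omega_a*\omega_b$ at a point of norm $s$ is
\begin{equation}\label{two}
c_d\,\frac{\big[(s^2-(a-b)^2)((a+b)^2-s^2)\big]^{(d-3)/2}}{(abs)^{d-2}}\,\one_{\{|a-b|<s<a+b\}}.
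\end{equation}

\subsection{Wiener chaos and operator norms}
We follow the notation of \cite{NP}. Write $B_x=I_1(e_x)$ with $e_x$ in a Hilbert space $\mathfrak H$. Then
\[
\int_AH_q(B_x)dx=I_q(f_q(A)),\qquad f_q(A)=\int_Ae_x^{\otimes q}dx.
\]
For symmetric $f\in\mathfrak H^{\otimes q}$ and $1\le r<q$, let $\|f\|_{(r)}$ be the norm of $f$ as a bilinear form on $\mathfrak H^{\otimes r}\times\mathfrak H^{\otimes(q-r)}$. The contractions satisfy $\|f\otimes_rf\|\le\|f\|_{(r)}\|f\|$.

The map $e_x^{\otimes r}\mapsto e^{i\langle x,\cdot\rangle}$ extends to an isometry from the closed complex span of these tensors onto $L^2(G^{*r})$. Hence $\|f_q(A)\|_{(r)}$ is the norm, on $L^2(G^{*r})\times L^2(G^{*(q-r)})$, of the form
\begin{align*}
\mathcal T(u,v)&=\int_A\widehat{uG^{*r}}(x)\,\widehat{vG^{*(q-r)}}(x)\,dx\\
&=\iint\widehat{\one_A}(\xi+\eta)u(\xi)v(\eta)\,G^{*r}(d\xi)\,G^{*(q-r)}(d\eta).
\end{align*}
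Cauchy--Schwarz and Lemma \ref{lem:fourier}(ii) give
\begin{equation}\label{MM}
\|f_q(A)\|_{(r)}^2\lesssim M_rM_{q-r}.
\end{equation}

\begin{lemma}\label{lem:chaos}
{\rm(i)} Let $F_n=\sum_{q\ge1}I_q(g_{q,n})$ have bounded variances. Suppose that $\sup_n\sum_{q>p}q!\|g_{q,n}\|^2\to0$ as $p\to\infty$, and that $\|g_{q,n}\|_{(r)}\to0$ for all $1\le r<q$. Then $(F_n)$ is asymptotically Gaussian.

{\rm(ii)} For $q\ge2$ and $p\ge2$, we have $\|I_q(g)\|_p\ge c_q\|N\|_p^2\,\|g\|_{(1)}$, where $c_q>0$ depends only on $q$.
\end{lemma}
\begin{proof}
Part (i) is the chaotic CLT \cite[Theorem 6.3.1]{NP}, a consequence of the Fourth Moment Theorem, applied along subsequences on which every $\|g_{q,n}\|$ converges.

Part (ii) is an easy case of Lata\l a's estimates \cite{Latala}, and we recall the argument. By approximation, take $\mathfrak H$ finite-dimensional. Then $I_q(g)=P(X)$, where $X$ is standard Gaussian and $P$ has top degree part $g(X,\dots,X)$. Let $X_1,\dots,X_q$ be independent copies of $X$. The average of $\epsilon_1\cdots\epsilon_qP(q^{-1/2}\sum_i\epsilon_iX_i)$ over all signs $\epsilon_i$ is $q!q^{-q/2}g(X_1,\dots,X_q)$. So $\|g(X_1,\dots,X_q)\|_p\lesssim\|I_q(g)\|_p$. For a unit vector $e$, conditioning on $\langle X_1,e\rangle,X_2,\dots,X_q$ gives
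\[
\|g(X_1,\dots,X_q)\|_p\ge\|N\|_p\|g(e,X_2,\dots,X_q)\|_p\ge\|N\|_p^2\,\|g(e,\cdot,\dots,\cdot)\|.
\]
In the last step we integrated first in $X_2$ and then used $p\ge2$.
\end{proof}

\section{Convolution powers of an isotropic measure}\label{sec:conv}

Set $q_*=2d/(d-1)\in(2,4]$, $p_0=m(1)$ and $p_j=m(2^j)-m(2^{j-1})$ for $j\ge1$. By Young's inequality for sequences,
\[
W_q:=\sum_{j\ge0}2^{-jd}p_j^q\asymp\sum_{j\ge0}2^{-jd}m(2^j)^q\asymp\int_\BB m(1/|x|)^qdx.
\]

\begin{lemma}\label{lem:W}
{\rm(i)} For $q\ge2$ we have $V_q\gtrsim W_q$. In particular $m(K)^q\lesssim K^dV_q$ for $K\ge1$.

{\rm(ii)} For $0<\beta\le\frac{d-1}2$ and $x\in\BB$, we have $|C(x)|\lesssim|x|^{-\beta}\sum_j2^{-j\beta}p_j$.

{\rm(iii)} If $q>q_*$, then $\int_\BB|C|^q\lesssim W_q$. Moreover, for $\frac dq<\beta\le\frac{d-1}2$, $K\ge1$ and $x\in\BB$,
\begin{equation}\label{point}
|C(x)|\lesssim|x|^{-\beta}\big(m(K)+K^{d/q-\beta}V_q^{1/q}\big).
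\end{equation}
\end{lemma}
\begin{proof}
(i) Let $\nu$ be an isotropic probability on $\{1\le|\xi|\le1.1\}$. We claim that $\nu^{*q}(\BB_r)\gtrsim r^d$ for $r\le1$. For even $q$, Lemma \ref{lem:fourier}(i) at scale $r$ gives $1=\nu^{*q}(\BB_{2q})\lesssim r^{-d}\nu^{*q}(\BB_r)$. For odd $q$, (\ref{two}) shows that $\nu^{*2}$ has density $\gtrsim1$ on $\{0.5\le|\xi|\le1.6\}$. So $\nu^{*3}$ has density $\gtrsim1$ on $\BB_{1/2}$. Since $\nu^{*(q-3)}(\BB_{1/4})\gtrsim1$, the measure $\nu^{*q}$ has density $\gtrsim1$ on $\BB_{1/4}$, and the claim follows.

By scaling, if $G'$ is the restriction of $G$ to $\{s<|\xi|\le1.1s\}$ and has mass $p$, then $G'^{*q}(\BB)\gtrsim(1\vee s)^{-d}p^q$. If $G'$ is the restriction to $\BB_{1/q}$, then $G'^{*q}(\BB)=p^q$. The unit ball and each dyadic shell split into boundedly many pieces of these two kinds. As $G^{*q}$ dominates the sum of the measures $G'^{*q}$, this proves (i).

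(ii) This follows from (\ref{bessel}).

(iii) If $2^{-k-1}<|x|\le2^{-k}$, then (\ref{bessel}) gives
\[
2^{-kd/q}|C(x)|\lesssim\sum_j2^{-jd/q}p_j\,2^{-\eta|j-k|},\qquad\eta=\min\big(\tfrac dq,\tfrac{d-1}2-\tfrac dq\big)>0.
\]
Young's inequality gives the first bound. For (\ref{point}), use (ii), together with $p_j\lesssim2^{jd/q}V_q^{1/q}$ for $2^j>K$.
\end{proof}

For the small values of $q$ we need the quantities
\[
h(r)=\int_{\BB_{1/r}}C^2,\qquad U=\int h(1\vee s)\mu(ds)=\int_\BB C(x)^2m(1/|x|)dx.
\]
The function $h$ is nonincreasing, so $U\ge m(s)h(s)$ for $s\ge1$. Also $h(1)\asymp M_2\asymp V_2$.

\begin{lemma}\label{lem:h}
For $r>0$ we have $h(r)\asymp h(2r)$ and
\begin{equation}\label{h}
h(r)\asymp r^{-d}G^{*2}(\BB_r)\asymp\iint\frac{\one_{\{|a-b|\le r\}}}{r(r+a)^{d-1}}\,\mu(da)\mu(db).
\end{equation}
For every $\xi$,
\begin{equation}\label{spread}
h(1\vee|\xi|)\lesssim G^{*2}(\BB(\xi,1))+(1\vee|\xi|)^{-d}m(2|\xi|)^2.
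\end{equation}
Finally, $U\lesssim V_3$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:fourier}(i) at scale $r$ gives $h(r)\asymp r^{-d}G^{*2}(\BB_r)$ and $G^{*2}(\BB_{2r})\asymp G^{*2}(\BB_r)$. Since $G^{*2}(\BB_r)=\int G(\BB(\xi,r))G(d\xi)$, the second relation in (\ref{h}) follows from (\ref{cap}) and its reverse.

If $|\xi|\le\frac12$, then $\BB(\xi,1)\supset\BB_{1/2}$ and (\ref{spread}) is clear. Let $s=|\xi|>\frac12$, and consider the double integral in (\ref{h}) with $r=s/4$. The pairs with $\min(a,b)<s$ contribute $\lesssim s^{-d}m(2s)^2$. For the other pairs, (\ref{two}) shows that $\omega_a*\omega_b$ has density $\asymp s^{-1}a^{1-d}$ on $\{s/2\le|\eta|\le3s/2\}$. This set contains $\BB(\xi,\frac14)$, so these pairs contribute $\lesssim G^{*2}(\BB(\xi,1))$. This proves (\ref{spread}). Integrating it against $G(d\xi)$ gives $U\lesssim V_3+W_3\lesssim V_3$.
\end{proof}

\begin{lemma}\label{lem:33}
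If $d=3$, then $M_2^{3/2}\lesssim U$ and $M_3\lesssim U$.
\end{lemma}
\begin{proof}
By (\ref{h}), the measure $\lambda(da)=(1+a)^{-2}\mu([a-1,a+1])\mu(da)$ has mass $\asymp M_2$. Let $s_0$ be a median of $\lambda$, and let $I=\int_{[0,s_0+1]}(1+s)^{-1}\mu(ds)$. Then $M_2\lesssim\lambda([0,s_0])\lesssim I^2$. For $1\le r\le s_0+1$, (\ref{h}) gives $h(r)\gtrsim r^{-1}\lambda([s_0,\infty))\gtrsim M_2/r$. Hence $U\gtrsim IM_2\gtrsim M_2^{3/2}$.

Let $G^{(j)}$ be the part of $G$ of mass $p_j$, and let $G^{(\ge j)}=\sum_{i\ge j}G^{(i)}$. Then $G^{*3}\le3\sum_jG^{(j)}*G^{(\ge j)}*G^{(\ge j)}$. The term $j=0$ contributes at most $3p_0M_2\lesssim U$ to $M_3$. Let $j\ge1$ and $r=2^{j-1}$. By (\ref{two}), the density of $G^{(\ge j)}*G^{(\ge j)}$ at $\xi$ is $\lesssim E(|\xi|)/|\xi|$, where
\[
E(s)=\iint_{a,b>r}\one_{\{|a-b|\le s\}}\frac{\mu(da)\mu(db)}{ab}.
\]
Cutting the line into intervals of length $r$ and using Cauchy--Schwarz gives $E(s)\lesssim(1+s/r)E(r)$. Also $E(r)\lesssim rh(r)$ by (\ref{h}). So the density is $\lesssim h(r)(1+r/|\xi|)$. By Newton's theorem, the mean of $1/|\xi|$ over any sphere of radius $a$ is at most $1/a$. The $j$th term therefore has density $\lesssim p_jh(2^j)$. Finally, $\sum_jp_jh(2^j)\le U$.
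\end{proof}

\begin{proposition}\label{prop:MV}
If $q\ge2$ and $(d,q)\ne(2,3)$, then $M_q\asymp V_q$. In particular, $G^{*q}(\BB_{Ks})\lesssim K^dG^{*q}(\BB_s)$ for $s>0$ and $K\ge1$.
\end{proposition}
\begin{proof}
For even $q$, use Lemma \ref{lem:fourier}(i). For $q>q_*$, we have $M_q\lesssim\int_\BB|C|^q\lesssim W_q\lesssim V_q$. The only other case is $d=q=3$, where $M_3\lesssim U\lesssim V_3$.
\end{proof}

\begin{lemma}\label{lem:24}
Let $d=2$, $K\ge4$ and $0<\delta<1$. Then
\[
M_2^2\lesssim m(K+1)^4+\frac{V_4}{\log K},\qquad\int_{\BB\setminus\BB_\delta}C^4\lesssim_\delta m(K)^4+\frac{V_4}{\log K}.
\]
\end{lemma}
\begin{proof}
Let $\nu(ds)=s^{-1/2}\one_{\{s>K\}}\mu(ds)$. For $k\ge0$, set $\tau_k=\nu^{\otimes2}\{k\le|a-b|<k+1\}$, and set $\tau_k=0$ for $k<0$. If $a,b>K$ and $0<s-|a-b|\le K$, then $s<a+b$, and (\ref{two}) is $\gtrsim(abs)^{-1/2}(s-|a-b|)^{-1/2}$. So for $n\ge1$, the density of $G^{*2}$ on $\{n\le|\xi|\le n+3\}$ is
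\[
\gtrsim n^{-1/2}\sum_{1\le l\le K-3}l^{-1/2}\tau_{n-l}.
\]
Integrating over the annuli $\{n+1\le|\xi|\le n+2\}$, we get
\[
\log K\sum_k\tau_k^2\lesssim\int G^{*2}(\BB(\xi,1))^2d\xi\lesssim G^{*4}(\BB_2)\lesssim V_4.
\]
The first assertion follows, since $M_2\lesssim m(K+1)^2+\tau_0+\tau_1$ by (\ref{h}). For the second, the expansion of $J_0$ gives, on $\BB\setminus\BB_\delta$,
\[
|C(x)|\lesssim_\delta m(K)+|\widehat\nu(|x|)|+\int_{(K,\infty)}s^{-3/2}\mu(ds).
\]
The last integral is $\lesssim K^{-1}V_4^{1/4}$, because $p_j\lesssim2^{j/2}V_4^{1/4}$. Lemma \ref{lem:fourier}(i) in dimension one, applied to the measure with Fourier transform $|\widehat\nu|^4$, gives $\int_0^1|\widehat\nu|^4\lesssim\sum_k\tau_k^2$.
\end{proof}

\section{Estimates for the contractions}\label{sec:contr}

Set $\lambda_q(K)=m(K)^q$ if $(d,q)\ne(2,3)$, and $\lambda_3(K)=m(K)h(1)$ if $d=2$. The two propositions of this section show that $\lambda_q$ is the only obstruction to Gaussianity in the $q$th chaos.

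\begin{proposition}\label{prop:upper}
Let $A\subset\BB_{1/4}$ be Borel, $1\le r<q$ and $\varepsilon>0$. There is $K\ge1$, depending only on $d,q,\varepsilon$ and $A$, such that
\[
\|f_q(A)\|_{(r)}^2\le\varepsilon V_q+K\lambda_q(K).
\]
\end{proposition}
\begin{proof}
Since $\lambda_q$ is nondecreasing, constants in front of it can be absorbed by enlarging $K$. In the first four cases we bound $M_rM_{q-r}$ and use (\ref{MM}).

\medskip
{\it Case 1: $q>q_*$.} Choose $\beta$ with $\frac dq<\beta<\min(\frac{d-1}2,\frac d{q-1})$. Since $M_r\lesssim\int_\BB|C|^r$, the bound (\ref{point}) gives $M_rM_{q-r}\lesssim m(K)^q+K^{d-\beta q}V_q$.

\medskip
For the remaining cases, choose $\xi_*$ with $G(\BB(\xi_*,1))\ge M_1/2$, and let $s=|\xi_*|$. By (\ref{cap}), $\mu([s-1,s+1])\gtrsim s^{d-1}M_1$. Using (\ref{h}) at $2\ell$, we deduce
\begin{equation}\label{shell}
s^{d-1}M_1\lesssim m(s+1),\qquad s^{d-1}M_1^2\lesssim\ell\,h(\ell)\quad\text{for }1\le\ell\le s.
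\end{equation}
Distinguishing $s\le K$ from $s>K$, we obtain for every $K\ge1$
\begin{equation}\label{M1}
M_1^2\lesssim m(K+1)^2+K^{-1}M_2.
\end{equation}

{\it Case 2: $q=2$.} This is (\ref{M1}), since $M_2\asymp V_2$.

\medskip
{\it Case 3: $d=q=3$.} By (\ref{M1}) and Lemma \ref{lem:33}, $M_1M_2\lesssim m(K+1)V_3^{2/3}+K^{-1/2}V_3$. We conclude by Young's inequality.

\medskip
{\it Case 4: $d=2$, $q=4$.} Lemma \ref{lem:24} bounds $M_2^2$. Moreover $M_1^2\le G^{*2}(\BB_2)\lesssim M_2$, and $M_3\lesssim\int_\BB|C|^3\lesssim V_4^{3/4}$ by H\"older's inequality. So $M_1M_3\lesssim(M_2^2)^{1/4}V_4^{3/4}$, and Young's inequality applies again.

\medskip
{\it Case 5: $d=2$, $q=3$.} Here (\ref{MM}) is not enough: for Berry's wave, $M_1M_2$ and $V_3$ have the same order at every scale. By symmetry we take $r=1$. We first claim that
\begin{equation}\label{claim}
M_1h(\ell)\lesssim\ell^{-1/2}U\qquad\text{for }1\le\ell\le s.
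\end{equation}
Let $s'=s/\sqrt\ell\in[1,s]$, and split the double integral (\ref{h}) for $h(\ell)$ at $a=s'$. Covering an annulus by unit balls gives $\mu([a-\ell,a+\ell])\lesssim\ell(\ell+a)M_1$. So the part $a\le s'$ is $\lesssim m(s')M_1$. By (\ref{shell}),
\[
m(s')M_1^2\lesssim\ell^{-1/2}m(s')h(s')\le\ell^{-1/2}U.
\]
For $a>s'$ we have $\ell(\ell+a)\ge\frac12\sqrt\ell\,(s+a)$, so this part is $\lesssim\ell^{-1/2}s\,h(s)$. By (\ref{shell}) again, $sM_1h(s)\lesssim m(s+1)h(s+1)\le U$. This proves (\ref{claim}).

Let $L\ge2$. Choose a Schwartz function $g$ with $\widehat g$ compactly supported and
\[
\sum_{k\in\Z^2}\|\one_A-g\|_{L^2(k+[0,1]^2)}\le L^{-2}.
\]
To find it, approximate $\one_A$ in $L^2$ by a smooth function supported in $\BB$, and approximate the latter in the Schwartz topology. Then choose $K>L$ with $\operatorname{supp}\widehat g\subset\BB_{K-L}$. If $s\le K$, then $M_1M_2\lesssim m(K+1)h(1)$ and we are done. So let $s>K$.

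Take unit vectors $u\in L^2(G)$ and $v\in L^2(G^{*2})$. Write $u=u'+u''$ and $v=v'+v''$, with $u'=u\one_{\BB_K}$ and $v'=v\one_{\BB_L}$. We bound three terms, applying Lemma \ref{lem:fourier}(ii) to restrictions of $G$ and $G^{*2}$. First,
\[
|\mathcal T(u',v)|^2\lesssim m(K)h(1).
\]
Second, if $|\eta|\ge L-1$, then (\ref{chi}) and isotropy give
\[
G^{*2}(\BB(\eta,1))\le\int\chi(x)C(x)^2J_0(|\eta||x|)dx\lesssim h(\sqrt L)+L^{-1/4}h(1).
\]
With (\ref{claim}), this yields $|\mathcal T(u'',v'')|^2\lesssim L^{-1/4}U$.

Third, $\widehat g(\xi+\eta)=0$ when $|\xi|>K$ and $|\eta|\le L$. So we may replace $\one_A$ by $\one_A-g$ in $\mathcal T(u'',v')$. We have $|\widehat{v'G^{*2}}|^2\le G^{*2}(\BB_L)\lesssim L^2h(1)$ everywhere, and $\widehat{u''G}$ has $L^2$ norm $\lesssim M_1^{1/2}$ on every unit square. Hence
\[
|\mathcal T(u'',v')|^2\lesssim L^{-2}M_1h(1)\lesssim L^{-2}U.
\]
As $U\lesssim V_3$, it suffices to take $L$ large in terms of $\varepsilon$.
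\end{proof}

\begin{proposition}\label{prop:lower}
For a window $D$, $q\ge2$ and $K\ge1$, we have $\lambda_q(K)\lesssim_{K,D}\|f_q(D)\|_{(1)}^2$.
\end{proposition}
\begin{proof}
Test $\mathcal T$ on the indicators of $\BB(\xi_0,1)$ and $\BB(-\xi_0,2)$. Since $\mathrm{Re}\,\widehat{\one_D}\ge\frac12\Vol(D)$ on $\BB_3$, we get
\[
\|f_q(D)\|_{(1)}^2\gtrsim G(\BB(\xi_0,1))\,G^{*(q-1)}(\BB(-\xi_0,2)).
\]
Covering $\BB_K$ by unit balls gives
\begin{equation}\label{low}
\int_{\BB_K}G^{*(q-1)}(\BB(\xi,1))\,G(d\xi)\lesssim_K\|f_q(D)\|_{(1)}^2.
\end{equation}
The left side is at least $G'^{*q}(\BB)$, where $G'$ is the restriction of $G$ to $\BB_K$. Lemma \ref{lem:W}(i) is homogeneous in the mass, so it applies to $G'$. It gives $m(K)^q\lesssim_K\|f_q(D)\|_{(1)}^2$ for all $d$, $q$ and $K$. If $(d,q)=(2,3)$, integrating (\ref{spread}) over $\BB_K$ shows that $m(K)h(1)\lesssim_Km(K)h(K)$ is bounded by a multiple of $m(2K)^3$ plus the left side of (\ref{low}).
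\end{proof}

\section{Proof of Theorem \ref{thm:all} and of its corollaries}\label{sec:all}

From now on, implied constants may depend on $B$, $\varphi$ and $D$, but not on $t\ge1$. Set $\bar\sigma_t=t^{-d}\sigma_t$. Note that
\[
m^t(K)=m(K/t),\quad V_q^t=G^{*q}(\BB_{1/t}),\quad h^t(1)=t^{-d}w_{2,t},\quad\Lambda_t(K)=t^{2d}\lambda_Q^t(K).
\]

\begin{proof}[Proof of Theorem \ref{thm:all}]
For Borel $A\subset\BB_{1/4}$, let $g_{q,t}(A)=a_qf_q^t(A)/\bar\sigma_t$, so that $\widetilde Y_t=\sum_{q\ge1}I_q(g_{q,t}(D))$.

\medskip
{\it Step 1: facts that need no assumption.} By (\ref{var}), $V_q^t\lesssim_q\bar\sigma_t^2$ whenever $a_q\ne0$. In particular, by Lemma \ref{lem:W}(i),
\begin{equation}\label{vol}
\sigma_t^2\gtrsim t^d\int_{\BB_t}m(1/|x|)^Qdx\gtrsim t^d.
\end{equation}
Let $q_0=\max(Q,5)>q_*$. For $q\ge q_0$ we have $M_q^t\le M_{q_0}^t\lesssim W_{q_0}^t\le W_Q^t\lesssim\bar\sigma_t^2$. So (\ref{var}) gives
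\begin{equation}\label{tail}
\sum_{q>p}q!\|g_{q,t}(A)\|^2\lesssim\sum_{q>p}q!a_q^2\qquad\text{for }p\ge q_0.
\end{equation}
For $q>Q$ we have $\lambda_q^t(K)\lesssim_Km(K/t)V_Q^t=o(\bar\sigma_t^2)$. This follows from Lemma \ref{lem:W}(i), except when $(d,q)=(2,3)$, where $Q=2$ and it follows from $h^t(1)\asymp V_2^t$. By Proposition \ref{prop:upper}, as $t\to\infty$,
\begin{equation}\label{higher}
\|g_{q,t}(A)\|_{(r)}\to0\qquad\text{for all }q>Q\text{ and }1\le r<q.
\end{equation}

{\it Step 2: sufficiency.} Under (\ref{crit}), Proposition \ref{prop:upper} shows that (\ref{higher}) also holds for $q=Q$, along $t_n$. With (\ref{tail}), Lemma \ref{lem:chaos}(i) gives $\widetilde Y_{t_n}\to N(0,1)$. The hypotheses of that lemma are stable under linear combinations, so the joint statement follows by the Cram\'er--Wold device.

\medskip
{\it Step 3: necessity.} Suppose that $\widetilde Y_{t_n}\to N(0,1)$. Write $\widetilde Y_{t_n}=F_n'+F_n+F_n''$, where $F_n'$ lies in the first chaos and $F_n$ in the $Q$th chaos. Any subsequence has a further subsequence along which the three variances converge and $(F_n',F_n,F_n'')$ converges in law to some $(F',F,F'')$.

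The variables $F'$, $F''$ and $F'+F+F''$ are each centered Gaussian with variance at most one. For $F''$, this follows from Step 1 and Lemma \ref{lem:chaos}(i). Hence $\|F\|_p\le3\|N\|_p$ for all $p\ge2$. By hypercontractivity, $\|F_n\|_p\to\|F\|_p$. Lemma \ref{lem:chaos}(ii) now gives
\[
\limsup_n\|g_{Q,t_n}(D)\|_{(1)}\le\frac3{c_Q\|N\|_p}
\]
along the subsequence. Letting $p\to\infty$, we conclude that $\|g_{Q,t_n}(D)\|_{(1)}\to0$. Proposition \ref{prop:lower} then gives (\ref{crit}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MN}]
(i) Let $\psi(x)=m(1/|x|)^Q$ if $(d,Q)\ne(2,3)$, and let $\psi(x)=C(x)^2m(1/|x|)$ otherwise. By (\ref{vol}) and Lemma \ref{lem:h}, $\sigma_t^2\gtrsim t^d\int_{\BB_t}\psi$.

The hypothesis gives $\Lambda_t(K)=O(t^d)$. In the exceptional case, this is because $\int s^{-1/2}\mu(ds)<\infty$, so that $|C(x)|\lesssim|x|^{-1/2}$ and $w_{2,t}=O(t)$. Thus (\ref{crit}) holds if $\int\psi=\infty$.

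Suppose that $\int\psi<\infty$. Then $t^{-d}\Lambda_t(K)$ is bounded by a constant times the integral over $\BB_{t/K}$ of $m(K/t)^Q$, or of $C(x)^2m(K/t)$ in the exceptional case. These integrands are dominated by $\psi$ and tend to $0$. So $\Lambda_t(K)=o(t^d)$, and (\ref{crit}) follows from (\ref{vol}).

Finally, (\ref{MNcond}) implies $m(s)=O(s^{d/R})$, which gives the hypothesis unless $(d,R)=(2,3)$.

(ii) Condition (\ref{MNcond}) holds because $\beta>\frac23$. The atom of $\mu$ and (\ref{h}) give $w_{2,t}\gtrsim t$, so $\Lambda_t(1)\gtrsim t^{3-\beta}$. By (\ref{var}), $\sigma_t^2\lesssim t^4M_3^t$. It is therefore enough to prove that $t^2M_3^t\lesssim t^{1-\beta}$.

Since $\int_0^rJ_0(y)y^{\beta-1}dy$ is bounded in $r$, we have $C(x)=\frac12J_0(|x|)+O((1+|x|)^{-\beta})$. Hence $C(x)^3=\frac18J_0(|x|)^3+O((1+|x|)^{-1-\beta})$. By (\ref{chi}),
\[
t^2M_3^t\lesssim t^{1-\beta}+\sup_\eta\Big|\int\chi(x/t)J_0(|x|)^3J_0(|\eta||x|)dx\Big|.
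\]
For $|\eta|\ge\frac12$ the integral is $O(\log t)$. For $|\eta|\le\frac12$ we write it as $t^2\int\widehat\chi(t(\xi-\eta))\,\omega_1^{*3}(d\xi)$. This is $O(1)$, because $\omega_1^{*3}$ has a bounded continuous density on $\BB_{3/4}$ by (\ref{two}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pomp}]
If $D$ has no null sphere, the continuous function $s\mapsto\int|\widehat{\one_D}|^2d\omega_s$ is positive on $[0,K]$. The first chaos then gives $\bar\sigma_t^2\gtrsim_Km(K/t)$. On the other hand $\lambda_Q^t(K)=o(m(K/t))$, since $m(K/t)\to0$ and $h^t(1)\to0$. So (\ref{crit}) holds.

Now suppose that $\widehat{\one_D}=0$ on $\{|\xi|=\kappa\}$. Let $\mu=\sum_{k\ge1}\pi_k\delta_{s_k}$, with $\pi_k$ proportional to $2^{-(k+1)!}$, and let $t_k=\kappa/s_k$. By (\ref{bessel}), we can choose $s_k\downarrow0$ recursively so that $\sum_{j<k}\int_\BB|\widehat{\omega_{s_j}}(t_kx)|dx\le\pi_k^k$. The field is smooth because $G$ has compact support. For any fixed $Q$,
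\[
C(t_kx)=\pi_k\widehat{\omega_\kappa}(x)+\epsilon_k(x),\qquad|\epsilon_k|\le1,\qquad\int_\BB|\epsilon_k|\lesssim\pi_k^Q.
\]
The term $\pi_k\widehat{\omega_\kappa}$ contributes nothing to the variance of the first chaos, and $\int_\BB|C(t_kx)|^Qdx\lesssim\pi_k^Q$. Therefore $\bar\sigma_{t_k}^2\lesssim\pi_k^Q\le m(\kappa/t_k)^Q\lesssim\lambda_Q^{t_k}(1\vee\kappa)$, and (\ref{crit}) fails.
\end{proof}

\section{A maximal inequality}\label{sec:max}

In this section isotropy is not used. We assume that
\begin{equation}\label{decay}
|C(x)|\lesssim(1+|x|)^{-\gamma}\quad\text{for some }\gamma\in(0,1).
\end{equation}
Fix an integer $n_0>2d/\gamma$. Let $\Pi g$ denote $g$ minus its Hermite components of order at most $n_0$. Write $S(A,g)=\int_Ag(B_x)dx$ and $|A|=\Vol(A)$.

\begin{proposition}\label{prop:max}
Let $(D_u)$ be an exhaustion. Uniformly in $t\ge1$ and in $\psi$ with $\Pi\psi=\psi$,
\[
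\E\Big[\sup_u|S(tD_u,\psi)|\Big]\lesssim t^{d/2}\|\psi\|_2.
\]
\end{proposition}

We start with a Rosenthal type inequality. Its off-diagonal part is in the spirit of Taqqu's moment bounds \cite{Taqqu77}. Decimation and Ornstein--Uhlenbeck smoothing also appear, in a different way, in \cite{MPZ}.

Let $P_\theta$ be the Mehler operator, with $P_\theta H_q=\theta^qH_q$. Nelson's hypercontractivity theorem \cite[Chapter 5]{Janson} states that $\|P_\theta f\|_{p'}\le\|f\|_p$ when $1<p\le p'$ and $\theta^2\le(p-1)/(p'-1)$.

\begin{lemma}\label{lem:ros}
Let $\tau\ge3$, $|g|\le\tau$ and $\|g\|_2\le1$. Then $\E[S(A,\Pi g)^4]\lesssim|A|^2+\tau^2|A|$, uniformly in $\tau$, $g$ and the bounded Borel set $A$.
\end{lemma}
\begin{proof}
Choose $L$ such that $|C(Li)|\le\frac19(1+|i|)^{-\gamma}$ for $i\in\Z^d\setminus\{0\}$. We can write $S(A,\Pi g)$ as an integral over $y\in[0,L)^d$ of sums over $A\cap(y+L\Z^d)$. By stationarity and the inequalities of Minkowski and Jensen, it suffices to prove the following. If $X_i=B_{Li}$, $\zeta_i=\Pi g(X_i)$, and $S$ is the sum of the $\zeta_i$ over a set of $n$ indices, then $\E[S^4]\lesssim n^2+\tau^2n$.

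Let $\pi_k=\sum_i\zeta_i^k$, and let $\Sigma$ be the sum of $\zeta_{i_1}\zeta_{i_2}\zeta_{i_3}\zeta_{i_4}$ over distinct indices. Then
\[
\Sigma=S^4-6S^2\pi_2+3\pi_2^2+8S\pi_3-6\pi_4.
\]
Since $|\pi_3|\le\pi_2^{3/2}$ and $\pi_4\le\pi_2^2$, Young's inequality gives $S^4\le2\Sigma+c\pi_2^2$ for an absolute constant $c$.

\medskip
{\it The term $\Sigma$.} Fix distinct $i_1,\dots,i_4$. Let $\rho_k=\max_{l\ne k}(1+|i_k-i_l|)^{-\gamma}$ and $\theta_k=\sqrt{\rho_k/3}$. The matrix with unit diagonal and off-diagonal entries $\E[X_{i_k}X_{i_l}]/(\theta_k\theta_l)$ is diagonally dominant. So it is the covariance of a Gaussian vector $(X_k')$. In law, $X_{i_k}=\theta_kX'_k+(1-\theta_k^2)^{1/2}N_k$, where the $N_k$ are standard Gaussian and independent of everything else. Conditioning on $X'$, and using H\"older's and Nelson's inequalities,
\[
\Big|\E\prod_k\zeta_{i_k}\Big|\le\prod_k\|P_{\theta_k}\Pi g\|_4\le\prod_k\|P_{\sqrt{\rho_k}}\Pi g\|_2\le\prod_k\rho_k^{n_0/2}.
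\]
Join each $i_k$ to a nearest neighbor among the other three. The resulting graph has at most two components. Summing along a spanning forest and using $\gamma n_0/2>d$, we get $|\E[\Sigma]|\lesssim n^2$.

\medskip
{\it The term $\pi_2^2$.} Since $g-\Pi g$ is a polynomial of bounded degree with bounded coefficients,
\[
\E[\pi_2^2]\lesssim n^2+\sum_{i,j}\E[g(X_i)^2g(X_j)^2].
\]
The diagonal contributes at most $n\tau^2$. Let $i\ne j$ and $r=|\E[X_iX_j]|\le\frac19$. By H\"older's and Nelson's inequalities,
\[
\E[g(X_i)^2g(X_j)^2]\le\|g^2\|_{1+r}^2\le\tau^{4r}.
\]
This is always at most $\tau$. For fixed $i$, it is at most $e^4$ for all but $O((\log\tau)^{d/\gamma})$ values of $j$. Hence $\E[\pi_2^2]\lesssim n^2+\tau^2n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
We use chaining with a truncation level that depends on the scale, an idea due to Ossiander \cite{Ossiander}. Let $\|\psi\|_2=1$, $n=t^d$ and $\eta=\gamma/(8d)$. Choose $J$ with $n\le2^J<2n$. Sets below are identified up to null sets.

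\medskip
{\it Step 1: dyadic decomposition.} For $j\in\{0,1,\dots\}^k$, write $|j|=\sum_ij_i$ and $j^*=\max_ij_i$. Let $\mathcal D_j$ consist of the $2^{|j|}$ sets $t\Phi^{-1}(E)$, where $E$ is a dyadic box with sides $2^{-j_1},\dots,2^{-j_k}$. Each has volume $\lesssim n2^{-|j|}$.

Given $u$, let $A=tD_u$. Let $A_l$ be the same set with $u$ rounded down to $2^{-l}\Z^k$, and let $A_{-1}=\emptyset$. By binary expansion, $A_l\setminus A_{l-1}$ is a disjoint union of at most one member of $\mathcal D_j$ for each $j$ with $j^*=l$.

Let $\mathcal S_0=\{tD\}$. For $l\ge1$, let $\mathcal S_l$ consist of the slabs $t\{\Phi_i\in I\}$, where $1\le i\le k$ and $I$ is a dyadic interval of length $2^{1-l}$. There are $O(2^l)$ slabs, each of volume $\lesssim n2^{-l}$. The set $A\setminus A_{l-1}$ is covered by $k$ members of $\mathcal S_l$. Every slab is a difference of two sets of the form $tD_u$.

Let $\mathcal M=\sum_{q=1}^{n_0}\sup_u|S(tD_u,H_q)|$. For $A'\subset tD$ and $1\le q\le n_0$, (\ref{decay}) and hypercontractivity give $\E[S(A',H_q)^4]\lesssim(|A'|t^{d-\gamma})^2$. Bounding the maximum over each $\mathcal D_j$ by the $\ell^4$ norm, we obtain
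\begin{equation}\label{poly}
\E[\mathcal M]\lesssim t^{(d-\gamma)/2}\sum_j(n^22^{-|j|})^{1/4}\lesssim n^{1-4\eta}.
\end{equation}

{\it Step 2: truncation.} For $0\le l\le J$, set $\tau_l=6\sqrt n\,2^{-\eta l}\ge3$ and $\psi^l=\psi\one_{\{|\psi|\le\tau_l\}}$. Let $\psi^{-1}=\psi$ and $g_l=\psi^{l-1}-\psi^l$. Then
\[
S(A,\psi)=\sum_{l=0}^JS(A_l\setminus A_{l-1},\Pi\psi^l)+\sum_{l=0}^JS(A\setminus A_{l-1},\Pi g_l)+S(A\setminus A_J,\Pi\psi^J).
\]
By Lemma \ref{lem:ros}, the expected supremum over $u$ of the modulus of the first sum is
\[
\lesssim\sum_{j:\,j^*\le J}\big(n^22^{-|j|}+n\tau_{j^*}^2\big)^{1/4}\lesssim\sqrt n\sum_j2^{-\eta j^*/2}\lesssim\sqrt n.
\]
The last term is bounded in modulus by $k\max_{A'\in\mathcal S_{J+1}}S(A',|\Pi\psi^J|)$. Its expectation is $\lesssim(\sum_{A'}|A'|^2)^{1/2}\lesssim n2^{-J/2}\le\sqrt n$.

\medskip
{\it Step 3: the large values.} Since $|g_l|>\tau_l$ wherever $g_l\ne0$,
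\[
\|g_l\|_1\le\tau_l^{-1},\qquad\|g_l\|_{1+\eta}\le\tau_J^{-(1-\eta)/(1+\eta)}\lesssim n^{-1/2+2\eta}.
\]
By H\"older's inequality, the Hermite coefficients of $g_l$ and $|g_l|$ of orders $1,\dots,n_0$ are $\lesssim\|g_l\|_{1+\eta}$. We now pass from $\Pi g_l$ to $g_l$, bound $|S(A\setminus A_{l-1},g_l)|$ by the integrals of $|g_l|$ over $k$ slabs, and pass from $|g_l|$ to $\Pi|g_l|$. This gives, for all $u$,
\[
|S(A\setminus A_{l-1},\Pi g_l)|\lesssim\max_{A'\in\mathcal S_l}|S(A',\Pi|g_l|)|+n2^{-l}\tau_l^{-1}+n^{-1/2+2\eta}\mathcal M.
\]
For $l=0$, the maximum has expectation $\lesssim\sqrt n$ by a variance computation, since $C\in L^{n_0}(\R^d)$. For $l\ge1$ we have $|g_l|\le\tau_{l-1}$, and Lemma \ref{lem:ros} bounds this expectation by a multiple of $\sqrt n\,2^{-\eta l/2}$. The second term is at most $\sqrt n\,2^{-(1-\eta)l}$. By (\ref{poly}), the third has expectation $\lesssim n^{1/2-2\eta}$. As $J\lesssim\log(2n)$, the sum over $l\le J$ is $O(\sqrt n)$.
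\end{proof}

\begin{corollary}\label{cor:tight}
Suppose that (\ref{decay}) holds and that $\Var(Z_t(u)-Z_t(v))\lesssim|u-v|^\delta$ for some $\delta>0$. Then $(Z_t)_{t\ge1}$ is tight in $C([0,1]^k)$.
\end{corollary}
\begin{proof}
For $p\ge n_0$, let $Z_t^p$ be the projection of $Z_t$ on the first $p$ chaoses. It satisfies the same variance bound. By hypercontractivity and Kolmogorov's criterion, $(Z_t^p)_{t\ge1}$ is tight. By Proposition \ref{prop:max} and (\ref{vol}),
\[
\sup_{t\ge1}\E\Big[\sup_u|Z_t(u)-Z_t^p(u)|\Big]\lesssim\Big(\sum_{q>p}q!a_q^2\Big)^{1/2},
\]
which tends to $0$ as $p\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The equivalences}
By (\ref{var}) and Proposition \ref{prop:MV}, $\bar\sigma_t^2\asymp M_R^t\asymp V_R^t$, and $V_R^{t/K}\lesssim K^dV_R^t$. So (a) is equivalent to $m(K/t)^R=o(\bar\sigma_t^2)$ for all $K$. By Theorem \ref{thm:all}, it is equivalent to (b). Clearly (c) implies (b).

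Assume (a). Lemma \ref{lem:fourier}(ii) gives
\[
\Var(Z_t(u)-Z_t(v))\lesssim\Vol(D_u\triangle D_v)\,M_R^t/\bar\sigma_t^2\lesssim|u-v|.
\]
Steps 1 and 2 of Section \ref{sec:all} apply to each of the sets $A=D_u$. So the finite-dimensional marginals of $Z_t$ are asymptotically Gaussian.

For tightness, it remains to check (\ref{decay}). Let $\beta=1/(2R)$ and
\[
g(t)=\sum_{j\ge0}2^{-j\beta}m(2^j/t)=m(1/t)+2^{-\beta}g(t/2).
\]
By Lemma \ref{lem:W}(ii), $|C(tx)|\lesssim|x|^{-\beta}g(t)$ on $\BB$. Thus $V_R^t\lesssim g(t)^R$, and (a) forces $m(1/t)=o(g(t))$. It follows that $g(t)\le2^{-\beta/2}g(t/2)$ for large $t$. Since $g$ is bounded, $g(t)=O(t^{-\beta/2})$. This gives (\ref{decay}), and Corollary \ref{cor:tight} proves (c).

\subsection{The limit when $R\ge3$}
It suffices to find the limit of the covariances. We show that for each $q\ge R$ there are numbers $\kappa_{q,t}$ such that, for all Borel $A,A'\subset\BB_{1/4}$,
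\begin{equation}\label{local}
\int_A\int_{A'}C(t(x-y))^qdxdy=\kappa_{q,t}\Vol(A\cap A')+o(V_R^t).
\end{equation}
The left side is $O(V_R^t)$ uniformly in $q$. So (\ref{white}) follows by comparing with $A=A'=D$ and summing over $q$ with dominated convergence.

Suppose first that $q>q_*$ or $(d,q)=(2,4)$. Then $\int_\BB|C(tz)|^qdz\lesssim V_q^t\lesssim V_R^t$. By (a), together with (\ref{point}) or Lemma \ref{lem:24}, the same integral over $\BB\setminus\BB_\delta$ is $o(V_R^t)$ for each $\delta>0$. Since $z\mapsto\Vol(A\cap(A'+z))$ is continuous, (\ref{local}) holds with $\kappa_{q,t}=\int_\BB C(tz)^qdz$.

The only other case is $d=q=R=3$, for which we use the next lemma. Since $M_3^t\lesssim V_3^t$, it gives $\int\widehat f\,\overline{\widehat{f'}}dG_t^{*3}=\kappa_{3,t}\int ff'+o(V_3^t)$ for smooth real $f,f'$ supported in $\BB$, with $\kappa_{3,t}=O(V_3^t)$. Lemma \ref{lem:fourier}(ii) extends this to indicators, which is (\ref{local}).

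\begin{lemma}
Let $d=R=3$ and assume {\rm(a)}. On each ball $\BB_L$, the measure $G_t^{*3}$ differs from a multiple of Lebesgue measure by $o(V_3^t)$ in total variation.
\end{lemma}
\begin{proof}
Replacing $t$ by $t/L$, we may take $L=1$. The part of $G_t^{*3}$ involving a frequency in $\BB$ gives $\BB$ a mass of at most $3m(1/t)M_2^t$. This is $o(V_3^t)$ by (a) and Lemma \ref{lem:33}.

Let $1<a\le b\le c$ and $0<s\le1$. Averaging (\ref{two}) over a sphere of radius $c$ shows that the density of $\omega_a*\omega_b*\omega_c$ at a point of norm $s$ is
\[
\frac{c_3}{abc}\cdot\frac{\text{length of }[c-s,c+s]\cap(-\infty,a+b]}{2s}.
\]
It does not depend on $s$ unless $0<|a+b-c|<1$. Let $\nu(ds)=\mu^t(ds)/s$. It is thus enough to prove that
\[
\nu^{\otimes3}\{1<a\le b\le c,\ 0<|a+b-c|<1\}=o(V_3^t).
\]

Fix $\delta>0$ and $T\ge1$. The triples with $a>\delta t$ contribute $o(t^{-3})$, by scaling back and dominated convergence. This is $o(V_3^t)$ by (\ref{vol}). With $\nu_n=\nu((n,n+1])$, the other triples contribute at most
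\[
\sum\nu_i\nu_j\nu_k\quad\text{over }1\le i\le j\le k,\quad i\le\delta t,\quad|i+j-k|\le2.
\]
Write $\{j,k\}=\{p,p'\}$ with $\nu_{p'}\le\nu_p$. Then $p'$ lies in the set
\[
E(p,i)=\{n\ge p/4:|n-p|\le i+2\},
\]
which increases with $i$. Let $\Sigma(p,i)=\sum_{n\in E(p,i)}\nu_n$. Any two of $i,p,p'$ determine the third up to boundedly many choices.

By (\ref{h}), $\sum_{p\ge i}\nu_p\Sigma(p,i)\lesssim i\,h^t(i)$. So the terms with $\Sigma(p,i)>T\nu_p$ contribute
\[
\lesssim T^{-1}\sum_i\nu_i\,i\,h^t(i)\lesssim T^{-1}U^t\lesssim T^{-1}V_3^t.
\]
In the remaining terms, for fixed $p$, the admissible $p'$ have total mass at most $T\nu_p$. Since $\sum_p\nu_p^2\lesssim M_2^t\lesssim(V_3^t)^{2/3}$, they contribute $\lesssim T(V_3^t)^{2/3}\max_{i\le\delta t}\nu_i$.

Let $\epsilon(\delta)=\sup_{s\le2\delta}m(s)^3/G^{*3}(\BB_s)$. For $i\le\delta t$,
\[
\nu_i^3\le i^{-3}m^t(i+1)^3\le i^{-3}\epsilon(\delta)\,G_t^{*3}(\BB_{i+1})\lesssim\epsilon(\delta)V_3^t.
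\]
The total is therefore $\lesssim(T^{-1}+T\epsilon(\delta)^{1/3}+o(1))V_3^t$. By (a), we conclude by letting $\delta\to0$ and then $T\to\infty$.
\end{proof}

\subsection{The limit when $R=2$}
Covariance limits of this kind were obtained in \cite{Maini}, and we give the short argument. The radial probability measures $\pi_t(dz)=C(tz)^2dz/h^t(1)$ on $\BB$ satisfy $\pi_t(\BB_r)=w_{2,rt}/w_{2,t}\to r^\alpha$ for $0<r\le1$. If $\alpha=0$, they converge to $\delta_0$. Since $|C|^q\le C^2$, (\ref{local}) then holds for all $q\ge2$.

If $\alpha>0$, they converge weakly to a multiple of $|z|^{\alpha-d}dz$. As $C$ vanishes at infinity and the limit has no atom at $0$, we have $\int_\BB|C(tz)|^3dz=o(h^t(1))$. So only the second chaos contributes. Integrating the continuous function $z\mapsto\Vol(D_u\cap(D_v+z))$ against $\pi_t$ gives the stated covariance. \qed

\section{An example of application}\label{sec:ex}

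We first extend the functional theorem to the two remaining cases. Call an exhaustion {\bf regular} if, for some $\delta>0$,
\[
\sup_u\int|\widehat{\one_{D_u}}|^2d\omega_s=O(s^{-d-\delta})\qquad\text{as }s\to\infty.
\]
The dilates of a ball are regular. So are the rectangles, because $\prod_i\min(1,4\xi_i^{-2})$ has mean $O(s^{-d-1})$ on the sphere of radius $s$.

\begin{corollary}\label{cor:rest}
Let $R=1$ or $(d,R)=(2,3)$, and let $(D_u)$ be regular. If $R=1$, assume that $m(s)=o(s^d)$, which follows from (\ref{MNcond}). If $(d,Q)=(2,3)$, assume that $s^{-2}G^{*3}(\BB_s)$ has a finite limit as $s\to0$. Then $(Z_t)_{t\ge1}$ is tight and its marginals are asymptotically Gaussian. Its limit is as described in Theorem \ref{thm:main}, with $Q$ in place of $R$.
\end{corollary}
\begin{proof}
If $R=1$, the criterion (\ref{crit}) holds by Corollary \ref{cor:MN}. If $(d,R)=(2,3)$, then $t^2U^t\lesssim t^2V_3^t$ is bounded. So $\int\psi<\infty$ in the proof of that corollary, and (\ref{crit}) holds again. In this case we also have $m(s)^3\le G^{*3}(\BB_{3s})\lesssim s^2$. In both cases, (\ref{decay}) follows from Lemma \ref{lem:W}(ii).

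Remove from $\varphi$ its term of order $q=1$ and, if $(d,Q)=(2,3)$, its term of order $q=3$. What remains is either constant, or satisfies condition (a) of Theorem \ref{thm:main}. Indeed, its rank $R''$ satisfies $m(s)^{R''}=o(s^d)$.

For each nonzero removed term, $t^dG_t^{*q}(\BB_s)\lesssim s^d$ uniformly in $s$ and $t$. The radial measures $t^dG_t^{*q}$ converge vaguely to $\kappa_q$ times Lebesgue measure, with $\kappa_1=0$. The spherical means of $|\widehat{\one_{D_u}}-\widehat{\one_{D_v}}|^2$ are $\lesssim\min(|u-v|^2,s^{-d-\delta})$. Therefore
\begin{gather*}
t^d\int|\widehat{\one_{D_u}}-\widehat{\one_{D_v}}|^2dG_t^{*q}\lesssim|u-v|^{2\delta/(d+\delta)},\\
t^d\int\widehat{\one_{D_u}}\,\overline{\widehat{\one_{D_v}}}\,dG_t^{*q}\to(2\pi)^d\kappa_q\Vol(D_u\cap D_v).
\end{gather*}
Recall that $\sigma_t^2\gtrsim t^d$. The first bound and Corollary \ref{cor:tight} give tightness, and Section \ref{sec:all} shows that the marginals are asymptotically Gaussian. The second relation shows that the first chaos is negligible and that the third contributes a multiple of (\ref{white}).
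\end{proof}

Now let $B$ be Berry's random wave model in any dimension $d\ge2$, so that $G=\omega_1$. Then $m(s)=0$ for $s<1$. The measure $G^{*3}$ has a continuous density near $0$, by (\ref{two}). The asymptotics of Bessel functions show that $w_{2,t}/t$ has a positive limit. We obtain the following.

\begin{corollary}
For Berry's model and every non-affine square integrable $\varphi$, the CLT holds for every window. On rectangles, $Z_t$ converges in law in $C([0,1]^d)$. The limit is the Brownian sheet if $a_2=0$. If $a_2\ne0$, it is the centered Gaussian field with covariance proportional to $\int_{D_u}\int_{D_v}|x-y|^{1-d}dxdy$.
\end{corollary}

For $\varphi=\operatorname{sign}$, this is an invariance principle for the defect of random waves, whose CLT on balls was proved in \cite{Grotto}.

\end{document}
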